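\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\LIP}{\mathsf{LI^+}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{\textbf{Linear independence of zeros and Chebyshev's bias in Galois groups of function fields}}
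\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any finite group. For almost all sufficiently ramified $G$-extensions of $\F_q(T)$, with $q$ large and prime to $|G|$, we show that every multiplicative relation between the zeros of the Artin $L$-functions comes from the functional equations and the root numbers. This proves the function field form of Bailleul's hypothesis $\LIP$ for almost all such extensions when the characters of $G$ are real, and decides it for the other groups. In these extensions every ordering of every Chebotarev race has positive density, equal to the Rubinstein--Sarnak prediction up to an exponentially small error. Over each fixed $\F_q(T)$ with $q\equiv1 \bmod 4$, we also construct generalized quaternion extensions in which central zeros take the density of a race from nearly $1$ to nearly $0$. All results are unconditional.
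\end{abstract}

\subsection*{Introduction}

Rubinstein and Sarnak \cite{RS} explained Chebyshev's bias under two hypotheses: the Generalized Riemann Hypothesis, and the linear independence over $\Q$ of the ordinates of the zeros. Ng \cite{Ng} carried their method over to Frobenius classes and saw numerically that a zero of an Artin $L$-function at $\frac12$ can reverse the bias. Building on work of Fiorilli and Jouve \cite{FJ1}, Bailleul \cite{Bai1} confirmed this for generalized quaternion fields, in which the root number selects the winner. Besides the Riemann Hypothesis, his theorems assume a hypothesis $\LIP$. It says that the positive ordinates of the zeros of all the irreducible Artin $L$-functions are linearly independent, and that each central order of vanishing is the least one allowed by the root number. It is not known for any number field.

Over function fields the Riemann Hypothesis is a theorem. Races were studied there by Cha \cite{Cha} and by Cha and Im \cite{CI} assuming linear independence, and in \cite{Bai2,BDKL} without it. Independence has been proved for most members of certain families: quadratic characters (Kowalski \cite{Kow}), elliptic curves (Cha, Fiorilli and Jouve \cite{CFJ2}), and some exponential sums and abelian characters (Perret-Gentil \cite{PG}). These results do not cover the Artin $L$-functions of a general group, and in particular the symplectic characters, which produce the central zeros. Extreme biases are known unconditionally for Ulmer's elliptic curves \cite{CFJ1}, and for Chebotarev races in number fields in which the contributions of the zeros cancel \cite{FJ2}.

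We treat both aspects of \cite{Bai1} over $\F_q(T)$ with no hypothesis. In the horizontal aspect the group is fixed, and we allow every finite group. We find all the relations between the zeros for almost all extensions (Theorems \ref{A} and \ref{B}) and deduce the densities of all races (Theorem \ref{C}). In the vertical aspect $q$ is fixed and the group grows, and we obtain extreme biases whose direction is given by the root number (Theorem \ref{D}). We prove nothing about number fields, where $\LIP$ remains open. Theorem \ref{A} also needs $q$ to be large in terms of the number of branch points.

The proof of Theorem \ref{A} combines Serre's finiteness argument for Frobenius tori \cite{Ser} with a monodromy computation. Landesman, Litt and Sawin \cite{LLS} computed the monodromy of Galois covers of curves of large genus, and conjectured the answer for each character when there are many branch points. We need genus $0$ and all characters at once, so we prove the required statement. As Looijenga \cite{Loo} and Venkataramana \cite{Ven} did in related settings, we use a large unipotent subgroup. The proof of Theorem \ref{D} rests on congruences between twisted $L$-functions, a tool used for non-vanishing by Fearnley, Kisilevsky and Kuwata \cite{FKK} and by Kriz and Nordentoft \cite{KN}. Here two auxiliary primes each move the zeros created by the other, which bounds the multiplicities of all the zeros.

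\subsubsection*{Outline of the paper}

Section \ref{S1} contains the statements and the explicit formula. Section \ref{S2} computes the monodromy. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{S3}. Theorem \ref{D} is proved in Section \ref{S4}, which does not depend on Sections \ref{S2} and \ref{S3}.

\section{Chebotarev biases in Galois groups of function fields}\label{S1}

\subsection{Notations and main results}

Let $G\neq1$ be a finite group and let $k=\F_q$ have characteristic $p\nmid|G|$. A \emph{$G$-extension} is a Galois extension $L/k(T)$ with constant field $k$, together with an identification of its group with $G$. It is tame. Branch points are counted over $\bar k$. For each irreducible character $\chi\ne1$, Weil's theorem gives
\[
L(u,\chi)=\prod_{\beta}(1-\sqrt q\,\beta u),\qquad |\beta|=1,\qquad u=q^{-s}.
\]
We call the numbers $\beta$ the \emph{inverse zeros}, and write $N_\chi$ for their number. The root number is $W(\chi)=\prod_\beta(-\beta)$, and a central zero is an inverse zero equal to $1$.

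Let $\cR$ be the set of non-trivial real irreducible characters. Let $\cC$ contain one character from each pair $\{\chi,\bar\chi\}$ of non-real ones. For $\chi\in\cR$ the inverse zeros come in pairs $\beta,\beta^{-1}$, with one exception (see Section \ref{Rec}). If $\chi$ is symplectic and $W(\chi)=-1$, there are two further inverse zeros $1$ and $-1$, which we call \emph{forced}. We form a list $(\beta_{\chi,j})$ by taking one member of each pair for $\chi\in\cR$, and all the inverse zeros for $\chi\in\cC$.

A \emph{relation} is an integer vector $a=(a_{\chi,j})$ such that $\beta^a:=\prod\beta_{\chi,j}^{a_{\chi,j}}$ is a root of unity. Let $\Lambda_0$ be the lattice of vectors such that $a_{\chi,j}=0$ for $\chi\in\cR$, and $a_{\chi,j}$ is independent of $j$ for $\chi\in\cC$. For $a\in\Lambda_0$, the number $\beta^a$ is a monomial in the root numbers, up to sign.

\begin{defi}
A $G$-extension satisfies $\LIP$ if its only relation is $0$. It is \emph{generic} if all its relations lie in $\Lambda_0$. It is \emph{ample} if $N_\chi\ge|G|^4$ for all irreducible $\chi\neq1$.
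\end{defi}

Thus $\LIP$ says that the arguments of the $\beta_{\chi,j}$ and $\pi$ are linearly independent over $\Q$. In an ample generic extension, $L(u,\chi)$ has a simple central zero if $\chi$ is symplectic and $W(\chi)=-1$, and no central zero otherwise. By \eqref{deg} below, an extension is ample as soon as each of its non-trivial Galois subextensions has enough branch points.

\begin{thml}\label{A}
For every $G$ and $n$ there is $c>0$ with the following property. For all $q$ prime to $|G|$, among the ample $G$-extensions of $\F_q(T)$ with $n$ branch points, if there are any, the proportion of non-generic ones is $O_{G,n}(q^{-c})$.

In particular, if all the characters of $G$ are real, then all but this proportion satisfy $\LIP$.
\end{thml}

The last sentence applies to the dihedral and quaternion groups of \cite{Bai1}, and to the symmetric groups. For any $G$ and any large even $n$, ample covers exist over $\C$: take local monodromies in pairs $g,g^{-1}$, with every $g\ne1$ repeated often. The corresponding component of the Hurwitz scheme is defined over a number field, and it has points over all large residue fields of that field and their extensions.

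When $G$ has non-real characters, $\LIP$ depends only on $p$ and the ramification type. Let $Y$ be the curve of $L$, and fix a place $v$ of $\overline\Q$ above $p$. Since $p\nmid|G|$, the representation $H^0(Y_{\bar k},\Omega^1)$ lifts to characteristic $0$. Let $h(\chi)$ be the multiplicity of $\chi$ in it, which is given by the Chevalley--Weil formula. For $b\in(\Z/|G|\Z)^\times$ put $\chi_b(g)=\chi(g^b)$, and define
\[
f_\chi(b)=\sum_{b'\in\langle p\rangle}\bigl(h(\chi_{bb'})-h(\bar\chi_{bb'})\bigr).
\]

\begin{thml}\label{B}
A generic $G$-extension with all $N_\chi>0$ satisfies $\LIP$ if and only if the functions $f_\chi$, $\chi\in\cC$, are linearly independent.
\end{thml}

For $G=\Z/6\Z$, for instance, there are two such functions and they lie in a space of dimension one, so $\LIP$ fails. The next theorem shows that such failures hardly affect the races.

For a conjugacy class $C$, let $\pi(x,C)$ count the unramified places of $k(T)$ of degree at most $x$ with Frobenius class $C$. For distinct classes $C_1,\dots,C_r$, let $\delta(L;C_1,\dots,C_r)$ be the natural density of the set of integers $x\geq1$ such that
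\[
\frac{\pi(x,C_1)}{|C_1|}>\dots>\frac{\pi(x,C_r)}{|C_r|}.
\]
We write $\underline\delta$ and $\overline\delta$ for the lower and upper densities. We write $\delta^*$ for the value predicted by the random model of Rubinstein and Sarnak (Section \ref{Prob}). Finally, put
\[
w(\chi)=1,\quad 0,\quad -W(\chi)
\]
according as $\chi$ is orthogonal, non-real or symplectic.

\begin{thml}\label{C}
Let $L$ be an ample generic $G$-extension, and let $C_1,\dots,C_r$ be distinct classes.
\begin{itemize}
\item[i)] The density $\delta=\delta(L;C_1,\dots,C_r)$ exists. If $\LIP$ holds then $\delta=\delta^*$. In general $\delta=\delta^*+O_G(N^22^{-N/2})$, where $N=\min_{\chi\in\cC}N_\chi$.
\item[ii)] If $q\ge25$ then $\delta>0$.
\item[iii)] If $\chi(C_1)=\chi(C_2)$ for all $\chi\in\cC$, then $\delta(L;C_1,C_2)-\frac12$ has the same sign (positive, zero or negative) as $\sum_{\chi\in\cR}w(\chi)\bigl(\chi(C_2)-\chi(C_1)\bigr)$.
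\end{itemize}
\end{thml}

Part ii) is the Shanks--R\'enyi conjecture for these extensions. To illustrate iii), let $G$ be dihedral or generalized quaternion of order $2^m\geq8$, with central involution $-1$. In the dihedral case $\delta(L;1,-1)<\frac12$. In the quaternion case the symplectic characters are Galois conjugate, so they share one root number $W$, and $\delta(L;1,-1)-\frac12$ has the sign of $W$. This is the reversal found conditionally in \cite{Bai1}.

Our last result shows that the reversal can be extreme over a fixed field. Here a generalized quaternion group is a group $\langle g,y\mid g^{2M}=1,\ y^2=g^M,\ ygy^{-1}=g^{-1}\rangle$, where $M$ need not be a power of $2$, and $-1$ denotes $g^M$.

\begin{thml}\label{D}
Let $q\equiv1\bmod4$ and $\varepsilon>0$. There are infinitely many extensions $L^+$ and $L^-$ of $\F_q(T)$, with constant field $\F_q$ and generalized quaternion Galois groups, such that:
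\begin{itemize}
\item[i)] every symplectic character of $L^+$ has root number $1$ and no central zero, and $\underline\delta(L^+;1,-1)>1-\varepsilon$;
\item[ii)] every symplectic character of $L^-$ has root number $-1$ and a simple central zero, and $\overline\delta(L^-;1,-1)<\varepsilon$.
\end{itemize}
\end{thml}

The two groups have different Sylow $2$-subgroups. In both of them the squares of primes favour the class of $1$, so the outcome in ii) is due to the central zeros.

\subsection{Recollection on Artin characters}\label{Rec}

Let $\ell\ne p$ be a prime, identify $\overline\Q_\ell$ with $\C$, and let $H=T_\ell(\mathrm{Jac}\,Y)\otimes\overline\Q_\ell$. Write $H=\bigoplus_{\chi\neq1}V_\chi\otimes H_\chi$, where $V_\chi$ affords $\chi$. Up to exchanging each $\chi$ with $\bar\chi$, the polynomial $L(u,\chi)$ is $\det(1-uF\mid H_\chi)$, where $F$ is the Frobenius endomorphism. If $g_1,\dots,g_n$ generate the inertia groups at the branch points, then
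\begin{equation}\label{deg}
N_\chi=\dim H_\chi=\sum_{i=1}^n\bigl(\chi(1)-\dim V_\chi^{g_i}\bigr)-2\chi(1).
\end{equation}
The centralizer of $G$ in the symplectic group of the Weil pairing is
\[
\Sp(H)^G=\prod_{\chi\text{ orthogonal}}\Sp(H_\chi)\times\prod_{\chi\text{ symplectic}}\mathrm O(H_\chi)\times\prod_{\chi\in\cC}\mathrm{GL}(H_\chi),
\]
and it contains $q^{-1/2}F$. We write $\mathbf D$ for the normal subgroup obtained by replacing $\mathrm O$ and $\mathrm{GL}$ with $\mathrm{SO}$ and $\mathrm{SL}$.

If $\chi$ is symplectic, then $V_\chi$ and $V_\chi^{g_i}$ are symplectic spaces, so $N_\chi$ is even and $W(\chi)=\det(q^{-1/2}F\mid H_\chi)$. An orthogonal matrix of even size and determinant $-1$ has eigenvalues $1$ and $-1$, and its other eigenvalues come in inverse pairs. This justifies the description of the inverse zeros given above.

\subsection{The probabilistic approach}\label{Prob}

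Put $\kappa_x=q/(q-1)$ for even $x$, and $\kappa_x=\sqrt q/(q-1)$ for odd $x$. The following explicit formula is standard (compare \cite{CI}).

\begin{lem}\label{Expl}
For every irreducible $\chi\ne1$, as $x\to\infty$,
\[
E_\chi(x):=xq^{-x/2}\sum_{\deg P\le x}\chi(\Frob_P)=-w(\chi)\kappa_x-\sum_{\beta\text{ not forced}}\frac{\beta^x}{1-q^{-1/2}\beta^{-1}}+o(1).
\]
\end{lem}

\begin{proof}
The Euler product gives $\sum_{e\mid d}e\sum_{\deg P=e}\chi(\Frob_P^{d/e})=-q^{d/2}\sum_\beta\beta^d+O(1)$. The terms $e\le d/3$ contribute $O(q^{d/3})$. For even $d$, Chebotarev's theorem shows that $e=d/2$ contributes $\varepsilon_2(\chi)q^{d/2}+O(q^{d/4})$, where $\varepsilon_2$ is the Frobenius--Schur index. The forced zeros, when present, contribute $1+(-1)^d$ to $\sum\beta^d$. Hence
\[
dq^{-d/2}\sum_{\deg P=d}\chi(\Frob_P)=-w(\chi)\mathbf 1_{2\mid d}-\sum_{\beta\text{ not forced}}\beta^d+O(q^{-d/6}).
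\]
Now multiply by $xq^{(d-x)/2}/d$ and sum over $d\le x$.
\end{proof}

We have $\frac{|G|}{|C|}\mathbf 1_C=\sum_\chi\bar\chi(C)\chi$, so a race is decided by the numbers $\sum_{\chi\ne1}\bar\chi(C)E_\chi(x)$. Put $r_{\chi,j}=|1-q^{-1/2}\beta_{\chi,j}^{-1}|^{-1}$, which lies in $[\frac12,4]$. Take independent random variables $Z_{\chi,j}$, uniform on the unit circle, and an independent $\kappa$, uniform on $\{\kappa_0,\kappa_1\}$. Set
\[
X_\chi=-w(\chi)\kappa+2\sum_jr_{\chi,j}\,\mathrm{Re}\,Z_{\chi,j}\quad(\chi\in\cR),\qquad X_\chi=\overline{X_{\bar\chi}}=\sum_jr_{\chi,j}Z_{\chi,j}\quad(\chi\in\cC).
\]
With $X(C)=\sum_{\chi\neq1}\bar\chi(C)X_\chi$, the predicted density is $\delta^*=\PP\bigl(X(C_1)>\dots>X(C_r)\bigr)$.

\section{Monodromy of ample covers}\label{S2}

Let $\Hur$ be the scheme over $\Z[1/|G|]$ that classifies geometrically connected $G$-covers $Y\to\PP^1$ with $n$ branch points, unramified at $\infty$, with a marked point above $\infty$. It is finite \'etale over the space $\Conf_n$ of $n$-element subsets of $\mathbb A^1$, and it carries a universal cover \cite[\S11]{LWZ}. Its complex components correspond to the braid orbits of the tuples $(g_1,\dots,g_n)$ of non-trivial elements that generate $G$ and have product $1$. We call a component ample if the numbers \eqref{deg} are at least $|G|^4$. In this section we work over $\C$, and $H=H_1(Y,\C)$.

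\subsection{Cutting the cover in two}

The braid moves in the next proof are those of Conway and Parker \cite[Appendix]{FV}.

\begin{lem}\label{Cut}
For a cover in an ample component, there is a simple closed curve $c$ through $\infty$, avoiding the branch points, such that the cover is trivial over $c$ and connected over each of the two discs bounded by $c$.
\end{lem}

\begin{proof}
Call a conjugacy class frequent if it contains more than $|G|^2$ of the $g_i$. The frequent classes generate $G$. Otherwise some irreducible $\chi\neq1$ would be trivial on all of them, and \eqref{deg} would give $N_\chi\le\chi(1)|G|^3<|G|^4$. So we can choose generators $h_1,\dots,h_r$ of $G$ from frequent classes, with $r<|G|$.

Let $B_i$ be the block made of $o_i$ copies of $h_i$, where $o_i$ is the order of $h_i$. We claim that the tuple is braid equivalent to $(B_1,\dots,B_r,R)$, where $R$ generates $G$. Suppose that we have reached $(B_1,\dots,B_{i-1},R)$ with $R$ generating $G$. The class $C$ of $h_i$ still contains more than $|G|\ge|C|o_i$ entries of $R$, so some $h\in C$ occurs more than $o_i$ times. Move $o_i$ copies of $h$ to the front of $R$, forming a block $B$. This conjugates the other entries by powers of $h$, and one copy of $h$ remains among them, so they still generate $G$. Since $B$ has product $1$, braid moves give $(g,B)\sim(B,g)$ and $(g,B)\sim(gBg^{-1},g)$. We may therefore conjugate $B$ by any element of $G$ without changing the other entries, and so turn it into $B_i$. This proves the claim.

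Take for $c$ the loop around the branch points of $B_1,\dots,B_r$.
\end{proof}

\subsection{The monodromy group}

\begin{prop}\label{Mon}
The Zariski closure $\mathbf M\subset\Sp(H)^G$ of the monodromy group of an ample component contains $\mathbf D$.
\end{prop}

\begin{proof}
Let $c$ be as in Lemma \ref{Cut}, and let $\tilde c$ be a lift of $c$. The $|G|$ circles $g\tilde c$ cut $Y$ into two connected surfaces $Y_1$ and $Y_2$. Let $\hat Y_i$ be the closed surface obtained by capping the boundary of $Y_i$ with discs. The classes $g\tilde c$ span an isotropic subspace $A\subset H$, and the only relation between them is that their sum vanishes. So each $\chi\ne1$ occurs $\chi(1)$ times in $A$, and $N_\chi-2\chi(1)>0$ times in
\[
E:=A^\perp/A=H_1(\hat Y_1,\C)\oplus H_1(\hat Y_2,\C).
\]
Let $\mathbf U\subset\Sp(H)^G$ be the subgroup that acts trivially on $A$ and on $E$. It is the unipotent radical of the parabolic subgroup of $\mathbf D$ that stabilizes $A$. The factors of $\mathbf D$ are almost simple, as $N_\chi\geq16$, and $\mathbf U$ meets each of them non-trivially.

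Consider the homomorphism $\varphi:\mathbf U\to\Hom_G(E,A)$ induced by $u\mapsto u-1$. Its kernel is $[\mathbf U,\mathbf U]$. Indeed, in the three types of factors the Lie algebra of the kernel is $\mathrm{Sym}^2A_\chi$, $\wedge^2A_\chi$ or $A_\chi\otimes A_{\bar\chi}$. The bracket is given by contraction with the non-degenerate pairing between $E_\chi\neq0$ and $E_{\bar\chi}$, so brackets span it.

We now produce elements of $\mathbf M\cap\mathbf U$. The surface $\hat Y_i$ is a $G$-cover of a sphere, obtained by capping one side of $c$ with an unramified disc $\Delta$. Represent a class $y\in H_1(\hat Y_i,\Z)$ by a loop that avoids the ramification points and is based at the centre of the cap of $\tilde c$. Push $\Delta$ along the image of this loop, by an isotopy of the sphere that fixes the branch points and ends with the identity on $\Delta$. This isotopy lifts equivariantly to $\hat Y_i$. It moves the cap of $g\tilde c$ along the closed loop $gy$, so it ends with a homeomorphism $f$ that is the identity on every cap.

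Restrict $f$ to $Y_i$ and extend it to $Y$ by the identity. The result fixes the marked point and lifts a braid, so its action on $H$ belongs to the monodromy group. For a cycle $v$ in $Y_i$, the track of $v$ under the isotopy is a $2$-chain in $\hat Y_i$ with boundary $f(v)-v$. It covers the cap of $g\tilde c$ with multiplicity $\pm\langle v,gy\rangle$, the sign being independent of $g$ and $v$. Cycles on the other side are fixed. Hence $f$ acts by an element of $\mathbf U$, and
\[
\varphi(f)(v)=\pm\sum_{g\in G}\langle v,gy\rangle\,g\tilde c\qquad(v\in E).
\]
Every $G$-map $E\to\C[G]$ has the form $v\mapsto\sum_g\langle v,gy\rangle g$ with $y\in E$, and $A$ is a direct summand of $\C[G]$. So the maps $\varphi(f)$ span $\Hom_G(E,A)$. The algebraic subgroup $\mathbf M\cap\mathbf U$ therefore maps onto $\mathbf U/[\mathbf U,\mathbf U]$. As $\mathbf U$ is unipotent, it follows that $\mathbf U\subset\mathbf M$.

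The monodromy representation of a smooth projective family is semisimple \cite[4.2.6]{Del1}. So $\mathbf M$ is reductive, and so is its normal subgroup $\mathbf M'=(\mathbf M\cap\mathbf D)^\circ$. Embed a maximal compact subgroup of $\mathbf M'$ in one of $\mathbf D$, and let $\theta$ be the complex conjugation of $\mathbf D$ that fixes the latter. Then $\theta$ preserves $\mathbf M'$, and it sends each parabolic subgroup to an opposite one. Thus $\mathbf M'$ contains the opposite unipotent radicals $\mathbf U$ and $\theta\mathbf U$. The group they generate is also normalized by the common Levi subgroup, so it is normal in $\mathbf D$. It meets each factor in positive dimension, so it equals $\mathbf D$.
\end{proof}

\section{Extensions with a fixed group: horizontal Chebotarev biases}\label{S3}

\subsection{Relations between the zeros}

In this subsection, constants depend only on $G$ and $n$. These data bound the genus $g_Y$. We first reduce to finitely many possible relations.

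\begin{lem}\label{Fin}
There are a constant $B$ and an even integer $e>0$ such that, for every non-generic $G$-extension with $n$ branch points, some $a\notin\Lambda_0$ satisfies $\max|a_{\chi,j}|\le B$ and $\beta^{ea}=1$.
\end{lem}

\begin{proof}
The $\beta_{\chi,j}$ are units away from $p$, and all their conjugates have modulus $1$. By Kronecker's theorem, $a$ is a relation if and only if $\sum a_{\chi,j}v(\beta_{\chi,j})=0$ for all places $v\mid p$. Now $\frac12+v(\beta_{\chi,j})/v(q)$ is a slope of the Newton polygon of $\mathrm{Jac}\,Y$, so it is a rational number in $[0,1]$ with denominator at most $2g_Y$. Hence the lattice of relations is defined by equations drawn from a fixed finite set, and there are finitely many possibilities for it. In each one that is not contained in $\Lambda_0$, choose a vector $a\notin\Lambda_0$. The root of unity $\beta^a$ has degree at most $2(2g_Y)!$, so its order is bounded.
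\end{proof}

Fix an ample complex component and a prime $\ell\equiv1\bmod|G|$, so that the representations of $G$ are defined over $\Q_\ell$. Let $\mathcal G$ be the compact group of $G$-equivariant symplectic similitudes of $H_1(Y,\Z_\ell)$. Let $\Gamma\subset\mathcal G$ be the closure of the monodromy group.

For a $G$-equivariant similitude $F$ with multiplier $\nu$, form the list $(\beta_{\chi,j})$ from the eigenvalues of $\nu^{-1/2}F$ as in Section \ref{S1}. Put
\[
\Phi(F)=\prod_{a\notin\Lambda_0,\ \max|a_{\chi,j}|\le B}(\beta^{ea}-1).
\]
This product is invariant under permuting the $\beta_{\chi,j}$ for fixed $\chi$, under inverting any of them for $\chi\in\cR$, and under changing the sign of $\nu^{1/2}$. The presence of forced eigenvalues depends only on the connected component of $F$ in the algebraic group of such similitudes. So $\Phi$ is a regular function on that group, defined over $\Q_\ell$.

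\begin{lem}\label{Sub}
There is $c_1>0$ such that, uniformly for $F\in\mathcal G$ and $\eta>0$, the set of $\gamma\in\Gamma$ with $|\Phi(F\gamma)|_\ell\le\eta$ has Haar measure $O(\eta^{c_1})$.
\end{lem}

\begin{proof}
First, $\Phi$ does not vanish identically on any coset $F\mathbf D$. Indeed, the lists attached to this coset are arbitrary for $\chi\in\cR$, and for $\chi\in\cC$ they are subject only to $\prod_j\beta_{\chi,j}$ being fixed. They form a coset of a torus, on which $\beta^a$ is non-constant for every $a\notin\Lambda_0$.

By Proposition \ref{Mon}, the Zariski closure of every open subgroup of $\Gamma$ contains $\mathbf D$. So for any $F_0\in\mathcal G$ and $\gamma_0\in\Gamma$, the analytic function $\gamma\mapsto\Phi(F_0\gamma)$ does not vanish identically near $\gamma_0$. In suitable local coordinates on $\Gamma$, it vanishes at $\gamma_0$ to some finite order $m$ along the first axis. By Weierstrass preparation, near $(F_0,\gamma_0)$ the function $\Phi(F\gamma)$ is a unit times a monic polynomial of degree $m$ in the first coordinate. If $m\geq1$, such a polynomial has absolute value at most $\eta$ on a set of measure $O(\eta^{1/m})$. If $m=0$, the function is bounded away from $0$. We conclude by compactness of $\mathcal G\times\Gamma$.
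\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $q$ is large. By fixing two primes $\ell\equiv1\bmod|G|$ at the outset, we may also assume that $\ell\neq p$.

We use the following comparison theorem \cite[Proposition 7.7]{EVW}. A finite \'etale cover of $\Conf_n$ over the strict henselization of $\Z_{(p)}$ has the same $\ell$-adic cohomology, and in particular the same connected components, on its two geometric fibres. This holds because the ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper scheme. We apply it to $\Hur$ and to the covers that trivialize $\mathrm{Jac}(Y)[\ell^r]$.

Let $S$ be an ample geometric component of $\Hur_k$ that is defined over $k$. By the comparison, its geometric monodromy group is the group $\Gamma$ of an ample complex component. The Frobenius elements $F_s$ of the points $s\in S(k)$ lie in a single coset $F\Gamma\subset\mathcal G$. Let $\Gamma_r$ be the image of $\Gamma$ modulo $\ell^r$, and let $S_r$ be the connected $\Gamma_r$-cover of $S_{\bar k}$. The sum of the Betti numbers of $S_r$ is $O(|\Gamma_r|)$, because this is so over $\C$, where $\Conf_n$ has the homotopy type of a finite complex.

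Each $\sigma\in F\Gamma_r$ defines a twist $S_r^\sigma$ over $k$, and Deligne's theorem \cite{Del2} gives $|S_r^\sigma(k)|=q^n+O(|\Gamma_r|q^{n-1/2})$. So for any conjugation-stable $\Omega\subset F\Gamma_r$,
\[
|\{s\in S(k): F_s \bmod\ell^r\in\Omega\}|=\frac1{|\Gamma_r|}\sum_{\sigma\in\Omega}|S_r^\sigma(k)|=\frac{|\Omega|}{|\Gamma_r|}q^n+O(|\Gamma_r|q^{n-1/2}).
\]
Take for $\Omega$ the reduction of the zero set of $\Phi$ in $F\Gamma$. Since $\Phi$ is Lipschitz on $\mathcal G$, Lemma \ref{Sub} gives $|\Omega|\ll\ell^{-c_1r}|\Gamma_r|$. Also $|\Gamma_r|\le\ell^{4g_Y^2r}$. By Lemma \ref{Fin}, every non-generic $s$ satisfies $\Phi(F_s)=0$. Taking $\ell^r$ to be a small power of $q$, we find that $S(k)$ has $O(q^{n-c})$ non-generic points, out of $q^n+O(q^{n-1/2})$. The number of components is bounded.

It remains to remove the marked point. By Weil's bound, every $G$-extension with $n$ branch points has $\gg q$ totally split rational places. The group $\mathrm{PGL}_2(k)$ is transitive on rational places, and it preserves ampleness and genericity. So in any $\mathrm{PGL}_2(k)$-stable set of such extensions, a proportion $\gg1$ is split at $\infty$. Each extension that is split at $\infty$ gives between $1$ and $|G|$ points of $\Hur(k)$. Therefore there are $O(q^{n-c})$ ample non-generic extensions, and if there is one ample extension then there are $\gg q^n$.
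\end{proof}

\subsection{Relations between the root numbers}

\begin{proof}[Proof of Theorem \ref{B}]
We must decide when $\prod_{\chi\in\cC}W(\chi)^{a_\chi}$ is a root of unity. Extending $k$ raises each $W(\chi)$ to the same power, up to sign, so we may assume that $q=p^f\equiv1\bmod|G|$.

Let $M$ be the first crystalline cohomology group of $Y$. It is the direct sum of its $G$-isotypic parts. Its Frobenius $\phi$ is injective and semilinear, and it maps the $\chi$-part into the $\chi_p$-part. Its cokernel is a Frobenius twist of $H^0(Y,\Omega^1)$. Hence the determinant of $\phi^f$ on the $\chi$-part has $p$-adic valuation $\chi(1)\sum_{i<f}h(\chi_{p^i})$. By \cite{KM}, this determinant agrees with its $\ell$-adic counterpart. Since $h(\chi_b)+h(\bar\chi_b)=N_\chi$, we obtain
\[
\frac{v(W(\chi_b))}{v(q)}=\pm\frac{f_\chi(b)}{2|\langle p\rangle|},
\]
with a sign independent of $\chi$ and $b$.

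The numbers $W(\chi)^2$ lie in the $|G|$-th cyclotomic field, and their conjugates are the $W(\chi_b)^2$. By Kronecker's theorem, $\prod W(\chi)^{a_\chi}$ is thus a root of unity if and only if $\sum a_\chi f_\chi(b)=0$ for all $b$.
\end{proof}

\subsection{Densities of the races}

\begin{proof}[Proof of Theorem \ref{C}]
i) By the Kronecker--Weyl theorem, as $x$ runs through a class modulo $2$, the point $(\beta_{\chi,j}^x)$ equidistributes in a coset of a closed subgroup $\mathbb T$ of the torus. The characters trivial on $\mathbb T$ are relations. Under $\LIP$, the subgroup $\mathbb T$ is therefore the whole torus, and by Lemma \ref{Expl} the limiting distribution of $(E_\chi(x))_\chi$ is the law of $(X_\chi)_\chi$.

In general $\mathbb T$ contains the annihilator of $\Lambda_0$, which is defined by $\prod_jz_{\chi,j}=1$ for $\chi\in\cC$. The limiting distribution is then an average of laws of $(X_\chi)_\chi$ conditioned on given values of $\kappa$ and of the products $\prod_jZ_{\chi,j}$ for $\chi\in\cC$. The two values of $\kappa$ have equal weight. Under each conditioned law, the $X_\chi$ with $\chi\in\cR\cup\cC$ remain independent.

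Fix $\chi\in\cC$ and the value of $\prod_jZ_{\chi,j}$. Expanding in Fourier series shows that the conditional characteristic function of $X_\chi$ at $\xi\in\C$ is
\[
\sum_{m\in\Z}u_m\prod_{j=1}^{N_\chi}J_m(r_{\chi,j}|\xi|),\qquad |u_m|=1,\quad u_0=1,
\]
where the $J_m$ are the Bessel functions. The term $m=0$ is the unconditioned characteristic function. We use three standard facts: $\sum_mJ_m(t)^2=1$; $|J_m(t)|\le2^{-1/2}$ for $m\neq0$; and $|J_m(t)|\ll t^{-1/3}$ uniformly in $m$. Apply the first to two of the factors, with Cauchy--Schwarz, the third to eight of them, and the second to the rest. The terms $m\ne0$ then contribute
\[
O\bigl(2^{-N_\chi/2}(1+|\xi|)^{-8/3}\bigr),
\]
which is integrable over $\C$. So both laws have densities, and these differ by $O(2^{-N_\chi/2})$. Both are supported in a disc of radius $4N_\chi$, so their total variation distance is $O(N_\chi^22^{-N_\chi/2})$.

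For $\chi\in\cR$, the variable $X_\chi$ also has a density. The limiting distribution is therefore absolutely continuous on the space of real class functions of mean zero. Ties have measure zero, so $\delta$ exists, and i) follows.

ii) Each ordering defines a non-empty open cone in that space. It suffices to show that, under each conditioned law, the support of each $X_\chi$ contains a neighbourhood of $0$. For $q\ge25$ we have $r_{\chi,j}\in[\frac56,\frac54]$. If $\chi\in\cR$, then $X_\chi$ involves at least seven independent cosines and $|w(\chi)\kappa|\le2$, so this is clear. If $\chi\in\cC$, choose the first three terms $r_{\chi,j}Z_{\chi,j}$ so that their sum is $0$. Rotating them together gives $\prod_jZ_{\chi,j}$ any prescribed value. The other terms are then unconstrained, and their sum covers a disc centred at $0$.

iii) Only real characters contribute, so $\delta=\delta^*$. The variable $X(C_1)-X(C_2)$ is $\kappa$ times the sum in the statement, plus an independent variable. The latter is symmetric, has no atoms, and has $0$ in its support. The result follows.
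\end{proof}

\section{Extensions of a fixed field: vertical Chebotarev biases}\label{S4}

We prove Theorem \ref{D}. Let $q\equiv1\bmod4$, and let $2^s$ be the largest power of $2$ dividing $q-1$. Let $K=k(z)$ with $z^2=T$, and let $\iota$ be the automorphism $z\mapsto-z$. We identify finite order Hecke characters of $K$ with Galois characters, and write $\bar\Pp=\iota\Pp$.

\subsection{Construction of the extensions}

Fix a character $\omega$ of $k^\times$ of order $2^s$, so that $\omega(-1)=-1$. A function $f\in K^\times$ defines a Kummer character $\Pp\mapsto\omega(N_{k(\Pp)/k}f(\Pp))$. Let $\xi_+$ and $\xi_-$ be the characters defined by
\[
f=z^{2^{s-1}}\qquad\text{and}\qquad f=z^{2^{s-1}}\,\frac{z-1}{z+1}.
\]
We write $\xi$ for either of them and $m$ for its order, so $m=2$ or $m=2^s$. In both cases $f(-z)f(z)=z^{2^s}$, so $\xi^\iota=\xi^{-1}$. Every non-trivial power of $\xi$ is ramified.

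\begin{lem}\label{Seed}
For odd $a$, we have $L(u,\xi_+^a)=1$ and $L(u,\xi_-^a)=1-qu^2$.
\end{lem}

\begin{proof}
Changing $\omega$, we may take $a=1$. The conductors have degrees $2$ and $4$, so the $L$-functions have degrees $0$ and $2$. Let $\eta_r$ be the quadratic character of $\F_{q^r}$. In the coordinate $y=(z-1)/(z+1)$, we have $\log L(u,\xi_-)=\sum_r S_ru^r/r$ with
\[
S_r=\sum_{y\in\F_{q^r}}\omega(Ny)\,\eta_r(1-y^2).
\]
The substitution $y\mapsto-y$ shows that $S_1=0$. On $\F_{q^2}^\times$ we have $\omega\circ N=\omega'^2$, where $\omega'$ has order $2^{s+1}$ and $\omega'^q=\omega'\eta_2$. In terms of Jacobi sums, $S_2=J(\omega',\eta_2)+J(\omega'\eta_2,\eta_2)$. The Gauss sums of $\omega'$ and $\omega'^q$ are equal, so each Jacobi sum equals the Gauss sum of $\eta_2$. This is $-q$ by the Hasse--Davenport relation. Hence $S_2=-2q$.
\end{proof}

Fix an integer $t>3m$. Let $\ell$ be a large prime that splits completely in $\Q(\zeta_{2t},q^{1/2t})$, and put $d=(\ell-1)/t$. Then $d$ is large and even, and
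\begin{equation}\label{qd}
q^{d/2}\equiv1\bmod\ell.
\end{equation}
Let $\Pp\in k[z]$ be a monic prime of degree $d$ or $2d$, with $\Pp\ne\bar\Pp$. Choose a character $\mu$ of order $\ell$ modulo $\Pp$, and put $\lambda_\Pp(h)=\mu(h(z)/h(-z))$ for $h\in k[z]$ prime to $\Pp\bar\Pp$. This is a Hecke character of order $\ell$ and conductor $\Pp\bar\Pp$, and $\lambda_\Pp^\iota=\lambda_\Pp^{-1}$.

\begin{lem}\label{Primes}
There are such primes $\Pp_1$ and $\Pp_2$, of degrees $d$ and $2d$, for which the characters $\lambda_i=\lambda_{\Pp_i}$ satisfy
\[
\xi(\Pp_1)=\xi(\Pp_2)=-1,\qquad\lambda_1(\Pp_2)\ne1,\qquad\lambda_2(\Pp_1)\neq1.
\]
\end{lem}

\begin{proof}
By Weil's bound, a proportion $1/m+o(1)$ of the primes of a large degree satisfy $\xi(\Pp)=-1$. A proportion $o(1)$ satisfy $\Pp=\bar\Pp$. This gives $\Pp_1$.

Among the primes of degree $2d$, a proportion $1/\ell+O(dq^{-d})$ satisfy $\lambda_1(\Pp_2)=1$. The condition $\lambda_2(\Pp_1)=1$ says that $\Pp_1(\theta)/\Pp_1(-\theta)$ is an $\ell$-th power in $\F_{q^{2d}}$, where $\theta$ is a root of $\Pp_2$. The function $\Pp_1(z)/\Pp_1(-z)$ has simple zeros, so by Weil's bound this also has proportion $1/\ell+O(dq^{-d})$. As $\ell$ is large, some $\Pp_2$ satisfies all the conditions.
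\end{proof}

Let $\lambda=\lambda_1\lambda_2^b$, where $b\in\F_\ell^\times$ will be chosen below. Let $L=L^\pm$ be the cyclic extension of $K$ of degree $m\ell$ cut out by $\xi\lambda$, where $\xi=\xi_\pm$. Its constant field is $k$, because every non-trivial power of $\xi\lambda$ is ramified. It is Galois over $k(T)$, with $\iota$ acting on $\mathrm{Gal}(L/K)$ by inversion. The inertia group at $T=0$ is cyclic of order $4$, and it is not contained in $\mathrm{Gal}(L/K)$. So $G=\mathrm{Gal}(L/k(T))$ is generalized quaternion of order $2m\ell$.

The characters $\Ind(\xi^a\lambda^j)$, with $a$ odd modulo $m$ and $j$ modulo $\ell$, give each symplectic character of $G$ twice. There is one exception: for $\xi=\xi_+$ and $j=0$ we get the sum of two non-real characters of degree one, whose $L$-functions are equal to $1$.

\subsection{Multiplicities of the zeros}

\begin{prop}\label{Mult}
For a suitable $b$, the following hold.
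\begin{itemize}
\item[i)] For odd $a$ and all $j$, the function $L(u,\xi^a\lambda^j)$ has simple zeros at $u=\pm q^{-1/2}$ if $\xi=\xi_-$, and no zero at these points if $\xi=\xi_+$.
\item[ii)] The product of all these functions has at most $3m\ell d$ other zeros, counted with multiplicity. Each of them has multiplicity at most $2m$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\overline\Q_\ell$, with maximal ideal $\mathfrak m$, and let $\zeta\in\mathcal O$ have order $\ell$. Write $\lambda_i=\zeta^{e_i}$. Fix an odd $a$, and consider
\[
\cL(u,X_1,X_2)=\prod_{\mathfrak Q}\Bigl(1-\xi^a(\mathfrak Q)(1+X_1)^{e_1(\mathfrak Q)}(1+X_2)^{e_2(\mathfrak Q)}u^{\deg\mathfrak Q}\Bigr)^{-1}.
\]
The product is over the places at which $\xi$, $\lambda_1$ and $\lambda_2$ are all unramified. The coefficients lie in the group ring $\mathcal O[X_1,X_2]/\bigl((1+X_1)^\ell-1,(1+X_2)^\ell-1\bigr)$. Each specialization $X_i=\zeta^{j_i}-1$ is the $L$-function of a ramified character with some Euler factors removed, so it is a polynomial in $u$. Hence $\cL$ is a polynomial in $u$. For $j\neq0$,
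\[
L(u,\xi^a\lambda^j)=\cL(u,\zeta^j-1,\zeta^{bj}-1)\equiv\cL(u,0,0)=L(u,\xi^a)(1+u^d)^2(1+u^{2d})^2\pmod{\mathfrak m}.
\]
The zeros of the left-hand side are units of $\mathcal O$, so they reduce to the zeros of the right-hand side, with multiplicities. By Lemma \ref{Seed} and \eqref{qd}, the three polynomials $L(u,\xi^a)$, $1+u^d$ and $1+u^{2d}$ are separable and pairwise coprime modulo $\mathfrak m$. Moreover, the last two do not vanish modulo $\mathfrak m$ at $\pm q^{-1/2}$.

If $\xi=\xi_+$, no zero is therefore congruent to $\pm q^{-1/2}$. If $\xi=\xi_-$, exactly one zero is congruent to $q^{-1/2}$. The character $\Ind(\xi^a\lambda^j)$ is real, so the zeros are permuted by $u\mapsto1/(qu)$. This zero is then a fixed point, and it equals $q^{-1/2}$. The same holds for $-q^{-1/2}$. Together with Lemma \ref{Seed} for $j=0$, this proves i). There remain $6d$ zeros for each pair $(a,j)$ with $j\neq0$. Each reduces to one of the $3d$ roots $\nu\in\overline\F_\ell$ of $(1+u^d)(1+u^{2d})$.

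We claim that the reduction
\[
\overline\cL(\nu,X_1,X_2)\in\overline\F_\ell[X_1,X_2]/(X_1^\ell,X_2^\ell)
\]
has a non-zero term of degree at most $2$. Suppose that $\nu^d=-1$. When $X_1=0$, we can put the Euler factors at $\Pp_1$ and $\bar\Pp_1$ back into the product. This gives
\[
\cL(u,0,X_2)=\cL'(u,X_2)\bigl(1+(1+X_2)^{e}u^d\bigr)\bigl(1+(1+X_2)^{-e}u^d\bigr),
\]
where $e=e_2(\Pp_1)\neq0$ by Lemma \ref{Primes}. Here $\cL'$ is again a polynomial in $u$, and $\cL'(u,0)=L(u,\xi^a)(1+u^{2d})^2$ does not vanish at $\nu$. So $\overline\cL(\nu,0,X_2)$ is a unit times $X_2^2$. If $\nu^{2d}=-1$, exchange the two primes and use $e_1(\Pp_2)\ne0$. This proves the claim.

Let $Q_{a,\nu}$ be the non-zero homogeneous part of lowest degree of $\overline\cL(\nu,X_1,X_2)$. Each equation $Q_{a,\nu}(1,b)=0$ has at most two solutions. As $a$ and $\nu$ vary, at most $3md<\ell-1$ values of $b$ are excluded, and we choose $b\in\F_\ell^\times$ among the others.

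Now let $u_0\in\mathcal O$ reduce to $\nu$. Represent $\cL\bigl(u_0,X,(1+X)^b-1\bigr)$ by a polynomial in $\mathcal O[X]$ of degree less than $\ell$. By the choice of $b$, its reduction vanishes at $X=0$ to order at most $2$. So it has at most two roots in $\mathfrak m$. The numbers $\zeta^j-1$ are distinct elements of $\mathfrak m$, so $u_0$ is a zero of $L(u,\xi^a\lambda^j)$ for at most two values $j\neq0$. Each time its multiplicity is at most $2$, by the congruence above. Summing over the $m/2$ values of $a$ gives ii).
\end{proof}

\subsection{Estimates on the bias}

\begin{proof}[Proof of Theorem \ref{D}]
By Proposition \ref{Mult} i), the symplectic characters of $L^\pm$ have root number $\pm1$ and the stated central orders. There are $m\ell/4+O(1)$ of them. In the expansion
\[
|G|\bigl(\mathbf 1_{\{1\}}-\mathbf 1_{\{-1\}}\bigr)=\sum_\chi\bigl(\chi(1)-\chi(-1)\bigr)\chi
\]
each of them has coefficient $4$. The only other characters that can occur are the two of degree one described above, and for them $E_\chi(x)=o(1)$. Let $\mathcal Z$ be the multiset of inverse zeros corresponding to Proposition \ref{Mult} ii). Lemma \ref{Expl} gives
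\[
|G|\,xq^{-x/2}\bigl(\pi(x,1)-\pi(x,-1)\bigr)=\bigl(\pm m\ell+O(1)\bigr)\kappa_x-2\sum_{\beta\in\mathcal Z}\frac{\beta^x}{1-q^{-1/2}\beta^{-1}}+o(1).
\]
Distinct inverse zeros give orthogonal sequences. So the mean square over $x$ of the sum over $\mathcal Z$ is at most a constant times the sum of the squares of the multiplicities. By Proposition \ref{Mult} ii), this is $O(m^2\ell d)$.

Since $\kappa_x\ge q^{-1/2}$, Chebyshev's inequality shows that the left-hand side has the sign $\pm$ outside a set of integers $x$ of upper density
\[
\ll\frac{q\,m^2\ell d}{m^2\ell^2}\le\frac qt.
\]
We choose $t$ so large that this density is less than $\varepsilon$. Infinitely many primes $\ell$ are available for this $t$, and they give infinitely many extensions.
\end{proof}

\end{document}
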